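\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\overline\partial}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Quantization for forms of exponentially small energy]{Berezin-Toeplitz quantization for forms of exponentially small energy}
\author{Claude}
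\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Hermitian holomorphic line bundle over an arbitrary Hermitian manifold. Hsiao and Marinescu quantized the set where the curvature is non-degenerate by means of $L^k$-valued $(0,q)$-forms of energy at most $k^{-N}$, with remainders of finite order in $k$. We prove that their expansions hold with remainder $O(k^{-\infty})$, in every degree, for all energy cutoffs between $e^{-ck}$ and $ak$. We find the best constant $a$ and, asymptotically on small balls, the best constant $c$. For functions we find the best $c$ on every Stein domain where $L$ is positive. On compact Riemann surfaces we determine the exact set on which the expansion holds at a given exponentially small energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Berezin-Toeplitz quantization assigns to a function on a complex manifold the compression of the corresponding multiplication operator to a space of sections of $L^k$. For a positive bundle over a compact manifold one uses holomorphic sections, and the resulting operators have a complete symbolic calculus as $k\to\infty$ \cite{BMS,MM07,MM08}. For non-degenerate curvature of mixed signature one uses harmonic forms \cite{BS,MM06}, \cite[\S8.2]{MM07}. Non-compact manifolds can be treated when there is a spectral gap; see \cite{ILMM} for recent results.

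In general there may be no harmonic forms at all. Hsiao and Marinescu \cite{HM14,HM17} therefore replaced them by forms of energy at most $k^{-N}$, and obtained expansions whose accuracy is limited by $N$. In this paper we remove this limitation and determine how small, and how large, the energy cutoff may be.

We keep the setting and the notation of \cite{HM17}:
\begin{itemize}
\item[(A)] $(M,\Theta)$ is a Hermitian manifold of dimension $n$, not necessarily compact or complete, $(L,h)$ is a holomorphic line bundle with a smooth Hermitian metric, and $0\le q\le n$.
\item[(B)] $f,g\in\cC^\infty(M)$ are bounded.
\end{itemize}
A local holomorphic frame $s$ has weight $\phi$ given by $|s|_h^2=e^{-2\phi}$, and $R^L=2\partial\db\phi$. Let $\mu_1(x),\dots,\mu_n(x)$ be the eigenvalues of the curvature endomorphism $\dot R^L(x)$ with respect to $\Theta$. Let $M(q)$ be the set where $q$ of them are negative and $n-q$ are positive. Let $\Box^{(q)}_k$ be the Gaffney extension of the Kodaira Laplacian on $L^k$-valued $(0,q)$-forms. We write $P^{(q)}_{k,\lambda}$ for its spectral projection on $[0,\lambda]$, $\cE^q_\lambda(M,L^k)$ for the range of this projection, and
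\[
T^{(q),f}_{k,\lambda}=P^{(q)}_{k,\lambda}\,f\,P^{(q)}_{k,\lambda}.
\]
A \emph{patch} is a relatively compact open subset of a chart over which $L$ is trivial. Kernels on patches are written in the unitary frames $s^ke^{k\phi}$.

The result to be improved is the following \cite[Theorems 1.1 and 1.3]{HM17}. On a patch $D_0\Subset M(q)$ there are a phase $\Psi$, with $\Psi(x,x)=0$ and $\operatorname{Im}\Psi\ge c|x-y|^2$, and symbols $b_f\sim\sum_j k^{n-j}b_{f,j}$ and $b_{f,g}\sim\sum_j k^{n-j}b_{f,g,j}$ such that, for all $N>1$ and all $m$,
\begin{equation}\label{e:HM}
\begin{split}
\big|T^{(q),f}_{k,k^{-N}}(x,y)-e^{ik\Psi}b_f\big|_{\cC^m(D_0\times D_0)}&=O(k^{2n-\frac N2+2m}),\\
\big|\big(T^{(q),f}_{k,k^{-N}}T^{(q),g}_{k,k^{-N}}\big)(x,y)-e^{ik\Psi}b_{f,g}\big|_{\cC^m(D_0\times D_0)}&=O(k^{3n-\frac N2+2m}).
\end{split}
\end{equation}
Moreover $b_{f,0}(x,x)$ is $(2\pi)^{-n}f(x)|\det\dot R^L(x)|$ times an orthogonal projection of rank one.

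Later, Chiang \cite{Ch} obtained the leading term of the spectral kernel for cutoffs $o(k)$ that are bounded below by a power of $k$ or, when $q=0$, by $e^{-c\sqrt k}$. See also Tsai \cite{Ts}. Kordyukov \cite{Ko} gave complete expansions for smooth functions of the rescaled Bochner-Schr\"odinger operator. These do not resolve energies below the scale $k$. Exponentially small eigenvalues were studied by Berman \cite{Be11}, Sj\"ostrand-Vogel \cite{SV} and Hitrik-Sj\"ostrand-Vogel \cite{HSV}; we compare our results with theirs below.

Put $\mu^\pm=\max(\pm\mu,0)$ and
\begin{equation}\label{e:nu}
\kappa_q=\min_{|J|=q}\Big(\sum_{j\in J}\mu_j^++\sum_{j\notin J}\mu_j^-\Big),\qquad
\nu_q=\begin{cases}\min_j|\mu_j|&\text{on }M(q),\\ \kappa_q&\text{on }M\setminus M(q).\end{cases}
\end{equation}
The function $\nu_q$ is continuous. It is positive wherever the curvature is non-degenerate, and also at some degenerate points. Our main result is the following.

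\begin{thm}\label{t:main}
Assume (A) and (B). Let $D_0,D_1$ be patches and let $0<a<\min_{\overline D_0}\nu_q$. There is $c>0$ such that the following holds for every sequence with
\begin{equation}\label{e:range}
e^{-ck}\le\lambda_k\le ak .
\end{equation}
\emph{(i)} If $\overline D_0\cap M(q)=\emptyset$ or $\overline D_0\cap\overline D_1=\emptyset$, then the kernels of $T^{(q),f}_{k,\lambda_k}$ and $T^{(q),f}_{k,\lambda_k}T^{(q),g}_{k,\lambda_k}$ are $O(k^{-\infty})$ in every norm $\cC^m(D_0\times D_1)$.

\noindent\emph{(ii)} If $D_0\Subset M(q)$, then in every norm $\cC^m(D_0\times D_0)$,
\begin{align}
T^{(q),f}_{k,\lambda_k}(x,y)&=e^{ik\Psi(x,y)}b_f(x,y,k)+O(k^{-\infty}),\label{e:exp1}\\
\big(T^{(q),f}_{k,\lambda_k}T^{(q),g}_{k,\lambda_k}\big)(x,y)&=e^{ik\Psi(x,y)}b_{f,g}(x,y,k)+O(k^{-\infty}).\label{e:exp2}
\end{align}
\end{thm}

Since the sequence is arbitrary, the estimates are uniform in the range \eqref{e:range}. In particular, the expansions hold for harmonic forms as soon as $\Box_k^{(q)}$ has no spectrum in $(0,e^{-ck}]$.

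Given $(\lambda_k)$ and $x\in M(q)$, we say that \emph{the expansions hold at $x$} if \eqref{e:exp1} and \eqref{e:exp2} hold on a neighbourhood of $x$ for all $f,g$. We say that they \emph{fail at $x$} if \eqref{e:exp1} with $f=1$ is false on every neighbourhood of $x$.

Both ends of the range \eqref{e:range} are governed by the same number. Choose holomorphic coordinates centred at a point $x_0$ with $\Theta(x_0)=\Theta_0:=\sqrt{-1}\sum dz_j\wedge d\bar z_j$, and put $B_r=\{|z|<r\}$. An \emph{extension of $B_r$} is any quadruple $(M',\Theta',L',h')$ as in (A) that contains an isomorphic copy of the data on $B_r$. For example, $M$ is one.

\begin{thm}\label{t:sharp}
Let $x_0\in M(q)$, $\nu=\nu_q(x_0)$ and $0<\eps<\nu$. For all sufficiently small $r>0$ the following hold.

\noindent\emph{(i)} In every extension of $B_r$, the expansions hold at $x_0$ whenever
\begin{equation}\label{e:sharp}
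e^{-(\nu-\eps)r^2k}\le\lambda_k\le(\nu-\eps)k .
\end{equation}
\emph{(ii)} There is an extension of $B_r$, with $M'$ an abelian variety, in which $P^{(q)}_{k,\lambda}=0$ for all large $k$ and all $\lambda\le e^{-(\nu+\eps)r^2k}$.

\noindent\emph{(iii)} In every extension of $B_r$, the expansions fail at $x_0$ whenever $\lambda_k\ge(\nu+\eps)k$.
\end{thm}

We turn to composition in the operator norm. In \cite[Theorem 1.4]{HM17} both symbols have compact support, the norm is a local one, and there is an additional error $O(k^{3n-N/2})$. Put $\omega=\frac{\sqrt{-1}}{2\pi}R^L$ and let $\{\cdot,\cdot\}$ be the Poisson bracket of $(M(0),2\pi\omega)$.

\begin{thm}\label{t:star}
There are bidifferential operators $C_p$ on $M(0)$, with $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\sqrt{-1}\{f,g\}$, having the following property. Let $K\subset M(0)$ be compact and $0<a<\min_K\nu_0$. There is $c>0$ such that, if \eqref{e:range} and (B) hold and one of $f,g$ is supported in $K$, then for every $\ell$
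\[
\Big\Vert T^{(0),f}_{k,\lambda_k}T^{(0),g}_{k,\lambda_k}-\sum_{p=0}^\ell k^{-p}\,T^{(0),C_p(f,g)}_{k,\lambda_k}\Big\Vert=O(k^{-\ell-1})
\]
in the operator norm of $L^2(M,L^k)$.
\end{thm}

\begin{cor}\label{c:weyl}
If $M$ is compact and $e^{-o(k)}\le\lambda_k=o(k)$, then
\[
\Tr T^{(q),f}_{k,\lambda_k}=k^n(2\pi)^{-n}\int_{M(q)}f\,|\det\dot R^L|\,dv_M+o(k^n).
\]
\end{cor}

Thus, to leading order, all eigenvalues of size $o(k)$ are exponentially small, in every degree. Berman \cite{Be11} asked whether all small eigenvalues are exponentially small, and proved the leading order statement for $q=0$.

For functions we can determine the best exponent on domains that are not small. Call a function $\rho$ \emph{$h$-psh} if $\phi+\rho$ is plurisubharmonic for all local weights $\phi$. For a Stein open set $U\subset M(0)$ and $x\in U$, let $\tau_U(x)$ be the supremum of all $\tau>0$ for which there is a continuous $h$-psh function
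\begin{equation}\label{e:comp}
\rho:U\to[-\tau,0],\qquad \rho=0\text{ near }x,\qquad\rho=-\tau\text{ outside a compact subset of }U.
\end{equation}

\begin{thm}\label{t:stein}
Let $q=0$, let $U\subset M(0)$ be Stein, and let $x\in U$.

\noindent\emph{(i)} If $0<\tau<\tau_U(x)$ and $0<a<\nu_0(x)$, the expansions hold at $x$ whenever $e^{-2k\tau}\le\lambda_k\le ak$.

\noindent\emph{(ii)} If $\tau>\tau_U(x)$ and $K\subset U$ is a compact neighbourhood of $x$, there is a smooth metric $h'$ on $L|_U$, equal to $h$ on $K$, such that for $(U,\Theta,L,h')$ the expansions fail at $x$ whenever $\lambda_k\le e^{-2k\tau}$.
\end{thm}

In dimension one the answer is exact for each given manifold and metric.

\begin{thm}\label{t:curve}
Let $M$ be a compact connected Riemann surface, $q=0$, $\tau>0$ and $\lambda_k=e^{-2k\tau}$. There is $\rho\in\cC^1(M)\cap W^{2,2}(M)$, with $-\tau\le\rho\le0$ and with $\max\rho=0$ if $\deg L\ge0$, such that
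\begin{equation}\label{e:obst}
\phi+\rho\text{ is subharmonic on }\{\rho>-\tau\}\text{ and superharmonic on }\{\rho<0\}.
\end{equation}
For any such $\rho$, the expansions hold at $x\in M(0)$ if and only if $x$ is an interior point of $\{\rho=0\}$. On compact subsets of $\{\rho<0\}$ the function $P^{(0)}_{k,\lambda_k}(x,x)$ is exponentially small. Moreover,
\begin{equation}\label{e:count}
\dim\cE^0_{\lambda_k}(M,L^k)=k\int_{\{\rho=0\}}\omega+o(k).
\end{equation}
\end{thm}

The double obstacle problem \eqref{e:obst} and its role here are due to Hitrik-Sj\"ostrand-Vogel \cite{HSV}. They proved \eqref{e:count} for the trivial bundle, assuming that the curvature vanishes transversally, and proposed the extension to powers of a line bundle. Our proof of the decay follows their Carleman estimate. For holomorphic sections, the appearance of a contact set goes back to Berman \cite{Be09}.

For a \emph{given} manifold of dimension $n\ge2$ we do not determine the exact exponent. Example \ref{x:two} shows that the direct analogue of Theorem \ref{t:curve} is false there.

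The proof of Theorem \ref{t:main} compares $M$ with a torus. The upper end of the range comes from finite propagation speed, as in \cite{DLM,MM07}. The main point is the lower end. A form with spectrum above $e^{-ck}$ is a sum of an exact and a coexact form, but the primitives may be exponentially large. Using two weights that preserve the signature of the curvature, we replace them locally by primitives of bounded norm. No pseudoconvexity and no analyticity is needed.

Section \ref{s:pre} contains preliminary estimates. Section \ref{s:spec} compares the spectral projection with the harmonic projection of a torus. In Section \ref{s:toe} we prove Theorems \ref{t:main}, \ref{t:sharp}(i), \ref{t:star} and Corollary \ref{c:weyl}. Section \ref{s:opt} completes the proof of Theorem \ref{t:sharp}, and Section \ref{s:exact} proves Theorems \ref{t:stein} and \ref{t:curve}.

\section{Preliminaries}\label{s:pre}

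\noindent\textbf{Notation.}
We abbreviate $\Box=\Box_k^{(q)}$ and $P_\lambda=P^{(q)}_{k,\lambda}$, so that $P_1$ is the projection on energies at most $1$. The spectral measure of $\Box$ is $E$. For families of operators, $A\equiv A'$ means $\norm{A-A'}=O(k^{-\infty})$ in the $L^2$ operator norm. Cutoff functions are smooth with values in $[0,1]$, and $\chi\prec\chi_1$ means that $\chi_1=1$ near $\supp\chi$. Statements involving $k$ are meant for large $k$.

Let $u$ be in the range of $E((\lambda,\Lambda])$, where $0<\lambda<\Lambda<\infty$. The forms $v=\db^*\Box^{-1}u$ and $w=\db\Box^{-1}u$ are smooth, and
\begin{equation}\label{e:hodge}
u=\db v+\db^*w,\qquad\Vert\db v\Vert^2+\Vert\db^*w\Vert^2=\norm u^2,\qquad\norm v^2+\norm w^2\le\lambda^{-1}\norm u^2.
\end{equation}

\medskip\noindent\textbf{From operator norms to kernels.}
In unitary frames the principal part of $\Box$ is elliptic and independent of $k$, and the other coefficients are polynomials in $k$. So for $K$ compact in an open set $U$ and $m\ge0$, interior regularity gives $C$ and $N$ with
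\begin{equation}\label{e:ell}
|u|_{\cC^m(K)}\le Ck^N\sum_{j=0}^N\Vert\Box^ju\Vert_{L^2(U)}.
\end{equation}

\begin{lem}\label{l:ker}
Let $A=P_{\lambda_k}AP_{\lambda_k}$, with $\norm A=O(1)$ and $\lambda_k=O(k)$. If $\chi A\chi'\equiv0$, then the kernel of $A$ is $O(k^{-\infty})$, with all derivatives, on compact subsets of the interior of $\{\chi=1\}\times\{\chi'=1\}$.
\end{lem}

\begin{proof}
By \eqref{e:ell}, evaluation of a derivative at a point is a functional of polynomially bounded norm on $\cE^q_{\lambda_k}$, locally uniformly. Hence the kernel is locally $O(k^{N_m})$ in $\cC^m$ for some $N_m$. Convolve it with mollifiers of width $k^{-j}$ in both variables. This bounds its derivatives of order $m$ by
\[
Ck^{j(2n+m)}\norm{\chi A\chi'}+Ck^{N_{m+1}-j},
\]
and $j$ is arbitrary.
\end{proof}

\medskip\noindent\textbf{Spectral gaps on tori.}
On a compact manifold let $\gamma$ be the least non-zero eigenvalue of $\Box$. By Hodge theory, $\gamma$ is the infimum of $\Vert\db v\Vert^2/\operatorname{dist}(v,\ker\db)^2$ over non-closed forms $v$ of degree $q-1$ or $q$. This expression depends on the metrics only through the $L^2$ norms (cf.\ Dodziuk \cite{Do}). Thus, for two choices of metrics,
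\begin{equation}\label{e:dod}
\alpha\norm{\cdot}^2\le\norm{\cdot}'^2\le\beta\norm{\cdot}^2\ \text{ in all degrees}\quad\Longrightarrow\quad\gamma'\ge(\alpha/\beta)\,\gamma.
\end{equation}
The dimension of $\ker\Box$ does not depend on the metrics. The next estimate is standard (cf.\ \cite{De85,MM06}); we include a proof because the constant matters.

\begin{lem}\label{l:gap}
Let $X$ be a complex torus with a constant Hermitian metric, and let $(L,h)\to X$ satisfy $\nu_q>0$ everywhere. For every $\eps>0$ and large $k$ we have $\gamma\ge(\min_X\nu_q-\eps)k$. If $X\ne X(q)$, then also $\ker\Box=0$.
\end{lem}

\begin{proof}
Let $u=\sum u_Jd\bar z^J$ be a $(0,p)$-form supported in a small ball around $y$. Choose unitary linear coordinates that diagonalize $\dot R^L(y)$, and put $A_j=\partial/\partial\bar z_j$. We have
\begin{gather*}
(\Box_k^{(p)}u,u)=\sum_{J,j}\norm{A_ju_J}^2+2k\sum_{|I|=p-1}\sum_{j,l}(\phi_{j\bar l}\,u_{jI},u_{lI}),\\
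\norm{A_ju_J}^2=\Vert A_j^*u_J\Vert^2-2k(\phi_{j\bar j}u_J,u_J).
\end{gather*}
Use the second identity for those $j$ with $\mu_j(y)<0$, and discard the squared norms. If the ball is small enough, this gives $(\Box_k^{(p)}u,u)\ge(\kappa_p(y)-\eps/2)k\norm u^2$. Localizing by a fixed partition of unity $\sum\chi_i^2=1$ costs $O(1)\norm u^2$. Hence $\Box_k^{(p)}\ge(\min_X\kappa_p-\eps)k$.

Since $X$ is connected, either $\nu_q=\kappa_q$ everywhere or $X=X(q)$. In the first case take $p=q$. In the second case $\kappa_{q\pm1}\ge\nu_q$, and every non-zero eigenvalue in degree $q$ also occurs in degree $q-1$ or $q+1$.
\end{proof}

\section{Spectral kernel estimates}\label{s:spec}

Fix $x_0$ with $\nu=\nu_q(x_0)>0$, and fix $0<\eps<\nu$. After a unitary change of the coordinates and a change of frame,
\[
\phi=\phi_0+O(|z|^3),\qquad\phi_0=\tfrac12\sum\mu_j|z_j|^2,\qquad\mu_j=\mu_j(x_0).
\]
Choose $\ell_j>4$ with $\mu_j\ell_j^2/\pi\in\Z$. The torus $X=X_\mu=\prod_j\C/\ell_j(\Z+\sqrt{-1}\Z)$ carries a Hermitian holomorphic line bundle $\wt L$ with curvature $\sum\mu_jdz_j\wedge d\bar z_j$. Over $B_1\subset X$ this bundle has a frame of weight $\phi_0$.

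Let $\theta$ be a cutoff supported in $B_2$ and equal to $1$ on $B_1$. For small $r$ we modify the metrics of $X$ and $\wt L$ on $B_{2r}$ by putting
\[
\wt\Theta=\Theta_0+\theta(z/r)(\Theta-\Theta_0),\qquad\wt\phi=\phi_0+\theta(z/r)(\phi-\phi_0).
\]
We call $(X,\wt\Theta,\wt L,\wt h)$ the \emph{model}. It agrees with the given data on $B_r$, and we identify forms supported there. Its metric and its curvature differ from the constant ones by $O(r)$.

Let $\wt\Box$ be the Laplacian of the model in degree $q$, and $\wt P$ its harmonic projection. Lemma \ref{l:gap} and \eqref{e:dod} show that, for small $r$,
\begin{equation}\label{e:mgap}
\operatorname{Spec}\wt\Box\subset\{0\}\cup[(\nu-\eps/2)k,\infty),\qquad\wt P=0\ \text{ if }x_0\notin M(q).
\end{equation}
In the rest of this section $M$ may be replaced by any extension of $B_r$.

\begin{lem}\label{l:up}
Let $\chi\prec\chi_1$ be supported in $B_r$. Then $(1-\chi_1)\wt P\chi\equiv0$ on $X$. If $\lambda_k\le(\nu-\eps)k$, then $P_{\lambda_k}\chi\equiv P_{\lambda_k}\chi_1\wt P\chi$ on $M$.
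\end{lem}

\begin{proof}
Take $F\in\cC_0^\infty(\R)$ with $F=1$ on $[0,\nu-\eps]$ and $F=0$ on $[\nu-\eps/2,\infty)$. Then $F(\wt\Box/k)=\wt P$ and $P_{\lambda_k}F(\Box/k)=P_{\lambda_k}$. Write $F(s^2)=\int G(t)\cos(ts)\,dt$, with $G$ a Schwartz function.

By finite propagation speed on $X$ there is $t_0>0$, independent of $k$, such that $\cos(t\wt\Box^{1/2})\chi u$ is supported in $\{\chi_1=1\}$ for smooth $u$ and $|t|\le t_0$. Regarded on $M$, this is a smooth compactly supported solution of the wave equation for $\Box$, and it lies in the domain of $\Box$. By uniqueness it equals $\cos(t\Box^{1/2})\chi u$. Since $\int_{|t|>t_0\sqrt k}|G|\,dt=O(k^{-\infty})$, we get
\[
(1-\chi_1)\wt P\chi\equiv0,\qquad F(\Box/k)\chi\equiv\chi_1\wt P\chi .
\]
Apply $P_{\lambda_k}$ to the second relation.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{p:low}
Let $x_0\in M(q)$. There is $\delta\in(0,1)$ such that the following holds for all small $r$. If $\chi\prec\chi_1$ are supported in $B_{\delta r}$ and $\lambda_k\ge e^{-(\nu-\eps)r^2k}$, then
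\[
(1-P_{\lambda_k})\chi_1\wt P\chi\equiv0.
\]
\end{prop}

\begin{proof}
Put $\tau=(\nu-\eps)r^2/2$ and $b=\nu-\eps/2$.

\emph{Step 1: a weight.} Choose $0\le\zeta\in\cC_0^\infty((0,4))$ and $t_1<1$ such that
\[
|\zeta'|\le1,\qquad b\int_0^{t_1}\zeta(t)\,\frac{dt}t\ge\nu-\eps .
\]
A smoothing of $\min(t-\eta,3-t)^+$ with small $\eta>0$ will do. Define
\[
\psi(z)=\frac{br^2}2\int_0^{|z|^2/r^2}\zeta(t)\,\frac{dt}t .
\]
This function is constant outside $B_{2r}$, so it extends to $X$. It is non-negative, it vanishes on a ball $B_{\delta r}$, and $\psi\ge\tau$ where $|z|^2\ge t_1r^2$.

The eigenvalues of $2\partial\db\psi$ with respect to $\Theta_0$ are $b\zeta(t)/t$ and $b\zeta'(t)$, where $t=|z|^2/r^2$. They lie in $[-b,b]$, and $b<\nu$. For small $r$, therefore, \emph{both} metrics $\wt he^{-2\psi}$ and $\wt he^{2\psi}$ have non-degenerate curvature with $q$ negative eigenvalues on all of $X$. By Lemma \ref{l:gap} and \eqref{e:dod}, both have $\gamma\ge1$ for large $k$.

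\emph{Step 2: weighted primitives.} Let $D$ be either $\db$ or its adjoint $\db^*$ for $\wt h$. We claim that for every smooth form $\alpha$ on $X$ with $D\alpha$ of degree $q$ there is a smooth $\alpha'$ with
\begin{equation}\label{e:prim}
D\alpha'=D\alpha,\qquad\Vert e^{-k\psi}\alpha'\Vert\le\Vert e^{-k\psi}D\alpha\Vert .
\end{equation}
For $D=\db$ this is the bound $\gamma\ge1$ for $\wt he^{-2\psi}$. For $D=\db^*$, note that the adjoint of $\db$ for $\wt he^{2\psi}$ is $e^{-2k\psi}\db^*e^{2k\psi}$. Note also that the norm of $e^{-2k\psi}\alpha$ for this metric is $\Vert e^{-k\psi}\alpha\Vert$. So \eqref{e:prim} is the bound $\gamma\ge1$ for $\wt he^{2\psi}$, applied to the coexact form $e^{-2k\psi}\db^*\alpha$.

\emph{Step 3: conclusion.} Let $u$ be in the range of $E((\lambda_k,\Lambda])$ on $M$, with $\norm u=1$. By \eqref{e:hodge}, $u$ is a sum of two terms of the form $Dv$, where $\norm{Dv}\le1$ and $\norm v\le e^{k\tau}$. Fix one of them.

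Take a cutoff $\chi_2$ supported in $B_r$ and equal to $1$ where $|z|^2\le t_1r^2$, and regard $\alpha=\chi_2v$ as a form on $X$. The commutator $[D,\chi_2]$ has order zero, is bounded independently of $k$, and is supported where $\psi\ge\tau$. Hence
\[
\Vert e^{-k\psi}D\alpha\Vert\le\norm{Dv}+Ce^{-k\tau}\norm v\le C'.
\]
Let $\alpha'$ be given by \eqref{e:prim}. On $B_{\delta r}$ we have $\psi=0$ and $\chi_2=1$. So $Dv=D\alpha'$ there, and $\norm{\alpha'}_{L^2(B_{\delta r})}\le C'$. Since $\wt PD=0$,
\[
\chi\wt P\chi_1Dv=\chi\wt P\big(D(\chi_1\alpha')-[D,\chi_1]\alpha'\big)=-\chi\wt P[D,\chi_1]\alpha'.
\]
The support of $[D,\chi_1]$ lies in $B_{\delta r}$ and is disjoint from $\supp\chi$. By the adjoint of the first assertion of Lemma \ref{l:up}, the right side is $O(k^{-\infty})$, uniformly in $u$ and $\Lambda$. Letting $\Lambda\to\infty$ we get $\chi\wt P\chi_1(1-P_{\lambda_k})\equiv0$. Now take adjoints.
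\end{proof}

Lemma \ref{l:up} and Proposition \ref{p:low} give the following statement. When $x_0\notin M(q)$ the lemma alone suffices, because $\wt P=0$; in that case we put $\delta=1/2$.

\begin{thm}\label{t:loc}
For small $r$, for $\chi\prec\chi_1$ supported in $B_{\delta r}$, and for $(\lambda_k)$ as in \eqref{e:sharp},
\[
P_{\lambda_k}\chi\equiv\chi_1\wt P\chi .
\]
\end{thm}

\section{Asymptotic expansion of Toeplitz operators and their composition}\label{s:toe}

\begin{defn}
Let $\nu_q(x)>0$. A sequence $(\lambda_k)$ is \emph{admissible at $x$} if $(P_{\lambda_k}-P_1)\chi\equiv0$ for some cutoff $\chi$ equal to $1$ near $x$.
\end{defn}

By Theorem \ref{t:loc}, every sequence satisfying \eqref{e:sharp} is admissible on $B_{\delta r}$. In particular $(k^{-N})$ is admissible at every point of $\{\nu_q>0\}$. The same theorem and a partition of unity give, for $\chi\prec\chi_1$ with compact support in $\{\nu_q>0\}$,
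\begin{equation}\label{e:pseudo}
P_1\chi\equiv\chi_1P_1\chi,\qquad\text{and}\qquad P_1\chi\equiv0\ \text{ if }\supp\chi\cap M(q)=\emptyset .
\end{equation}

\begin{prop}\label{p:adm}
If $\lambda_k=O(k)$ is admissible at every point of $\overline D_0$, then conclusions \emph{(i)} and \emph{(ii)} of Theorem \ref{t:main} hold. Conversely, if a sequence satisfies \eqref{e:exp1} with $f=1$ near $x\in M(q)$, then it is admissible at $x$.
\end{prop}

\begin{proof}
The set $W$ of points at which $(\lambda_k)$ is admissible is open. For $\chi\prec\chi_1$ with compact support in $W$, a partition of unity and \eqref{e:pseudo} give
\[
P_{\lambda_k}\chi\equiv P_1\chi\equiv\chi_1P_1\chi .
\]
Let $A_\lambda$ be $P_\lambda fP_\lambda$ or $P_\lambda fP_\lambda gP_\lambda$. Apply the last relation to each projection in turn, from right to left, using nested cutoffs between $\chi$ and $\chi_1$. The cutoffs commute with the bounded operators $f$ and $g$, so we obtain $A_{\lambda_k}\chi\equiv A_1\chi\equiv\chi_1A_1\chi$. The adjoint of $A_\lambda$ has the same form, and hence
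\begin{equation}\label{e:indep}
\chi A_{\lambda_k}\equiv\chi A_1\equiv\chi A_1\chi_1 .
\end{equation}
Take $\chi=1$ near $\overline D_0$. In case (i) we can choose $\supp\chi$ disjoint from $M(q)$, or $\supp\chi_1$ disjoint from $\overline D_1$. The assertion then follows from \eqref{e:pseudo}, \eqref{e:indep} and Lemma \ref{l:ker}.

For (ii), apply \eqref{e:indep} also to the sequence $(k^{-N})$. By Lemma \ref{l:ker}, the kernels of $A_{\lambda_k}$ and $A_{k^{-N}}$ differ by $O(k^{-\infty})$ in $\cC^m(D_0\times D_0)$. By \eqref{e:HM}, the remainders in \eqref{e:exp1} and \eqref{e:exp2} are then $O(k^{3n-N/2+2m})$. These remainders do not depend on $N$, and $N$ is arbitrary.

For the converse, note that the kernel of $P_1$ satisfies \eqref{e:exp1} with $f=1$, by the first part. So $\chi(P_{\lambda_k}-P_1)\chi\equiv0$ for some $\chi$ equal to $1$ near $x$. Up to sign, $P_{\lambda_k}-P_1$ is an orthogonal projection. Therefore $\norm{(P_{\lambda_k}-P_1)\chi}^2=\norm{\chi(P_{\lambda_k}-P_1)\chi}$.
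\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:sharp}\,(i)]
Theorem \ref{t:sharp}(i) follows from Theorem \ref{t:loc} and Proposition \ref{p:adm}. For Theorem \ref{t:main}, apply Theorem \ref{t:loc} at each $x_0\in\overline D_0$ with $\eps=\nu_q(x_0)-a$. Cover $\overline D_0$ by finitely many of the resulting balls $B_{\delta r}$, and let $c$ be the least of the numbers $ar^2$. Then Proposition \ref{p:adm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:star}]
The model at a point of $M(0)$ is a compact manifold with a positive line bundle. Put $\wt T_f=\wt Pf\wt P$. By \cite[Theorem 7.4.1]{MM07} and \cite{MM08},
\[
\wt T_f\wt T_g=\sum_{p\le\ell}k^{-p}\,\wt T_{C_p(f,g)}+O(k^{-\ell-1})
\]
in operator norm, where the $C_p$ are bidifferential operators with the stated first terms. Here the volume form of $\wt\Theta$ is absorbed into the metric of a trivial twisting bundle.

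Cover $K$ by finitely many balls $B_{\delta r}$ and choose $c$ as in the previous proof. By linearity we may assume that one of $f,g$, say $g$, is supported in one of these balls; the other case is symmetric. Extend $f$ from this ball to $X$. Take $\chi'\prec\chi$ supported in the ball, with $\chi'=1$ near $\supp g$, and write $P=P_{\lambda_k}$. Theorem \ref{t:loc} and its adjoint give
\[
Pg\equiv\chi'\wt Pg,\qquad gP\equiv g\wt P\chi,\qquad Pf\chi'\equiv\chi\wt Pf\chi'.
\]
Hence $PfPgP\equiv\chi\wt T_f\wt T_g\chi$. In the same way $PC_p(f,g)P\equiv\chi\wt T_{C_p(f,g)}\chi$. This proves the expansion.

It remains to check that different models give the same $C_p$ on overlaps. If $\varphi\in\cC_0^\infty(M(0))$, then $|(P_1\varphi P_1)(x,x)|\le\norm{P_1\varphi P_1}P_1(x,x)$. By \eqref{e:exp1}, $\norm{P_1\varphi P_1}\to0$ therefore forces $\varphi=0$. So the coefficients of the expansion are unique.
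\end{proof}

\begin{proof}[Proof of Corollary \ref{c:weyl}]
Put $e_k(x)=k^{-n}\Tr P_{\lambda_k}(x,x)\ge0$. Let $e=(2\pi)^{-n}|\det\dot R^L|$ on $M(q)$ and $e=0$ elsewhere. Theorem \ref{t:main} gives $e_k\to e$ pointwise on $M(q)$. Demailly's spectral asymptotics \cite{De85} give $\limsup k^{-n}\dim\cE^q_{\lambda_k}\le\int e\,dv_M$ whenever $\lambda_k=o(k)$. That is, $\limsup\int e_k\le\int e$. Since $\int(e-e_k)^+\to0$ by dominated convergence, $e_k\to e$ in $L^1(M)$. Finally, $\Tr T^{(q),f}_{k,\lambda_k}=k^n\int fe_k\,dv_M$.
\end{proof}

\section{Optimality of the energy range}\label{s:opt}

\begin{proof}[Proof of Theorem \ref{t:sharp}\,(ii)]
We may assume $|\mu_1|=\nu$. Let $\mu'$ be obtained from $\mu$ by replacing $\mu_1$ with $-\frac\eps2\operatorname{sgn}\mu_1$. Consider the torus $M'=X_{\mu'}$ with its bundle $(L',h_0')$ of constant curvature and local weight $\phi_0'=\frac12\sum\mu_j'|z_j|^2$. This curvature has $q\pm1$ negative eigenvalues. By Lemma \ref{l:gap}, $H^q(M',L'^k)=0$ and $\gamma\ge c_1k$ for some $c_1>0$.

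Near $0$ we have
\[
\phi-\phi_0'=\pm\tfrac12(\nu+\eps/2)|z_1|^2+O(|z|^3).
\]
Multiply this function by a cutoff equal to $1$ on $B_r$ and supported in a slightly larger ball. For small $r$ we obtain $\eta\in\cC^\infty(M')$ with $2\osc\eta\le(\nu+\eps)r^2$, where $\osc=\max-\min$.

Put $h'=h_0'e^{-2\eta}$, and let $\Theta'$ be any Hermitian metric on $M'$ equal to $\Theta$ on $B_r$. This is an extension of $B_r$. Its Laplacian in degree $q$ has trivial kernel. By \eqref{e:dod}, its least eigenvalue is at least $c_2ke^{-2k\osc\eta}$, which exceeds $e^{-(\nu+\eps)r^2k}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}\,(iii)]
Suppose that the expansions do not fail at $x_0$. By Proposition \ref{p:adm}, $(\lambda_k)$ is admissible at $x_0$. So is the sequence $(\nu-\eps)k$. Thus $E(I_k)\chi\equiv0$, where $I_k=((\nu-\eps)k,(\nu+\eps)k]$ and $\chi=1$ near $x_0$.

In the unitary frame and in the variable $\sqrt k\,z$, the coefficients of $k^{-1}\Box$ converge locally uniformly to those of the Laplacian $\Box_0$ of $(\C^n,\Theta_0,\phi_0)$. Let $J$ be the set of indices with $\mu_j<0$. On multiples of $d\bar z^J$ the operator $\Box_0$ is a harmonic oscillator with eigenvalues $\sum m_j|\mu_j|$, where the $m_j\ge0$ are integers. So $\nu$ is an eigenvalue, with an eigenform in the Schwartz class.

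Cutting off this eigenform, we get a compactly supported $w\ne0$ with $\norm{(\Box_0-\nu)w}\le\frac\eps3\norm w$. Let $u_k$ have the coefficients $w(\sqrt k\,z)$. For large $k$ we have $u_k=\chi u_k$ and $\norm{(\Box-\nu k)u_k}\le\frac12\eps k\norm{u_k}$. The spectral theorem gives $\norm{(1-E(I_k))u_k}\le\frac12\norm{u_k}$, a contradiction.
\end{proof}

\section{The exact exponent for functions}\label{s:exact}

In this section $q=0$. We use the H\"ormander-Demailly theorem \cite{De82} in the following form. Let $\Omega$ admit a complete K\"ahler metric, and let $\omega_1$ be any K\"ahler form on $\Omega$. Let $F$ be a line bundle with a possibly singular metric such that $\sqrt{-1}R^F\ge\omega_1$. Then every $\db$-closed $F$-valued $(n,1)$-form $\beta$ in $L^2$ equals $\db b$ for some $b$ with $\norm b\le\norm\beta$.

\begin{lem}\label{l:valid}
Let $x\in M(0)$, let $\Omega$ be an open neighbourhood of $x$, and let $\rho:\Omega\to[-\tau,0]$ be continuous, $h$-psh and zero near $x$. Assume one of the following.
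\begin{itemize}
\item[(a)] $\Omega$ is Stein and relatively compact in a Stein open subset of $M$, and $\rho=-\tau$ outside a compact subset of $\Omega$.
\item[(b)] $M$ is a compact connected Riemann surface, $\rho$ extends to a function in $\cC^1(M)$, and $\Omega=\{\rho>-\tau\}$.
\end{itemize}
If $a<\nu_0(x)$ and $e^{-2k\tau}\le\lambda_k\le ak$, then $(\lambda_k)$ is admissible at $x$.
\end{lem}

\begin{proof}
Take the model at $x$, with $\nu-\eps=a$ and with $B_r\Subset M(0)$ contained in $\{\rho=0\}$. Near $\overline\Omega$ there are a K\"ahler form $\omega_1$ and a smooth function $\sigma$ with $\sqrt{-1}\partial\db\sigma\ge\omega_1$ on $\overline\Omega\setminus B_r$. In case (a) use a strictly plurisubharmonic function, and in case (b) solve a Poisson equation.

Give $L^k\otimes K_M^{-1}$ the metric induced by $\omega_1$ and $h^ke^{-2k\rho-C\sigma}$. For large fixed $C$ and large $k$ its curvature is at least $\omega_1$ on $\Omega$. On $B_r$ this holds because $kR^L$ dominates. Each component of $\Omega$ is Stein or a compact Riemann surface. Hence for smooth $\db$-closed $L^k$-valued $(0,1)$-forms $\beta\in L^2(\Omega)$ we can solve
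\begin{equation}\label{e:horm}
\db b=\beta,\qquad\Vert e^{-k\rho}b\Vert_{L^2(\Omega)}\le C\Vert e^{-k\rho}\beta\Vert_{L^2(\Omega)},
\end{equation}
with $C$ independent of $k$.

There are compactly supported $\cC^1$ functions $\xi_k:\Omega\to[0,1]$, equal to $1$ on $B_r$, with
\[
|d\xi_k|\,e^{k\rho}\le Cke^{-k\tau}.
\]
In case (a) take a fixed cutoff equal to $1$ on $\{\rho>-\tau\}$. In case (b) take $\xi_k=\vartheta(k(\rho+\tau))$, where $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$.

Let $\chi\prec\chi_1$ be supported in $B_{\delta r}$, let $\norm u=1$, and put $v=\chi_1\wt P\chi u$. By Lemma \ref{l:up}, $\db v=(\wt P\chi u)\,\db\chi_1$ is $O(k^{-\infty})$, and it is supported where $\rho=0$. Solve \eqref{e:horm} with $\beta=\db v$, and put $v'=v-\xi_kb$. Then
\[
\norm{v'-v}=O(k^{-\infty}),\qquad\Vert\db v'\Vert=\Vert b\,\db\xi_k\Vert=e^{-k\tau}O(k^{-\infty}).
\]
By the spectral theorem, $\norm{(1-P_{\lambda_k})v'}\le\lambda_k^{-1/2}\Vert\db v'\Vert=O(k^{-\infty})$. Thus $(1-P_{\lambda_k})\chi_1\wt P\chi\equiv0$. Lemma \ref{l:up} and Theorem \ref{t:loc} now give $P_{\lambda_k}\chi\equiv\chi_1\wt P\chi\equiv P_1\chi$.
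\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stein}]
(i) Take $\rho$ as in \eqref{e:comp} for some $\tau'\ge\tau$. Choose a Stein open set $\Omega\Subset U$ containing the closure of $\{\rho>-\tau'\}$. Then apply Lemma \ref{l:valid}(a) and Proposition \ref{p:adm}.

(ii) Choose open sets $K\subset\Omega_0\Subset\Omega_1\Subset\Omega\Subset U$ with $\Omega$ Stein. Let $\eta:U\to[0,\tau]$ be smooth, equal to $0$ on $K$ and to $\tau$ outside $\Omega_0$. Put $h'=he^{2\eta}$. Below, spectral objects refer to $h'$, and unprimed norms refer to $h$, so that $\norm\cdot\le\norm\cdot'$.

Suppose that the expansions do not fail at $x$ for some $\lambda_k\le e^{-2k\tau}$. Then $P_{\lambda_k}(y,y)\ge1$ for large $k$ and all $y$ in a closed ball $\overline B$ around $x$, contained in the interior of $K$. So for each such $y$ there is $u\in\cE^0_{\lambda_k}$ with $\norm u'=1$ and $|u(y)|\ge1$. It satisfies
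\[
\Vert\db u\Vert\le e^{-k\tau},\qquad\norm u_{L^2(U\setminus\Omega_0)}\le e^{-k\tau}.
\]
Since $R^L>0$ on $U$, estimate \eqref{e:horm} holds on $\Omega$ with $\rho=0$. It gives $b$ with $\db b=\db u$ and $\norm b_{L^2(\Omega)}\le Ce^{-k\tau}$. In the interior of $K$ we have $\Box^jb=\Box^ju$ for $j\ge1$, and these have norm at most $\lambda_k^j$. By \eqref{e:ell}, $|b(y)|\le Ck^Ne^{-k\tau}$. Using \eqref{e:ell} again, the holomorphic section $s_y=u-b$ on $\Omega$ satisfies, uniformly in $y$,
\[
|s_y(y)|\ge\tfrac12,\qquad|s_y|\le Ck^N\text{ on }\overline\Omega_1,\qquad|s_y|\le Ck^Ne^{-k\tau}\text{ near }\partial\Omega_1 .
\]

Let $\chi$ be a cutoff supported in $B$ and equal to $1$ near $x$. Fix $\delta_0>0$ so small that $\rho_0=3\delta_0(\chi-1)$ is $h$-psh. Then fix one large $k$. The $h$-psh functions $\rho_y=k^{-1}\log|s_y|-\delta_0$ satisfy
\[
\rho_y\le0\text{ on }\Omega_1,\qquad\rho_y<-\tau\text{ near }\partial\Omega_1,\qquad\rho_y(y)>-2\delta_0 .
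\]
By compactness there are points $y_1,\dots,y_m$ such that $\rho=\max(-\tau,\rho_{y_1},\dots,\rho_{y_m})$ exceeds $-2\delta_0$ on $\overline B$. Extend $\rho$ by $-\tau$ outside $\Omega_1$. On $B$ replace $\rho$ by $\max(\rho,\rho_0)$, which changes nothing near $\partial B$. The result is continuous and $h$-psh, and it satisfies \eqref{e:comp}. This contradicts $\tau>\tau_U(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curve}]
Write $R=\dot R^L$ and $\Delta\rho=2\sqrt{-1}\partial\db\rho/\Theta$. The curvature of $he^{-2\rho}$ is then $R+\Delta\rho$.

\emph{Existence.} We use the usual penalization. Let $H$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $0<\eps<\tau$ consider
\[
R+\Delta\rho=R^+H(\rho/\eps)-R^-H(-(\rho+\tau)/\eps).
\]
The constants $-\tau$ and $0$ are a subsolution and a supersolution, so there is a solution $\rho_\eps$ between them. Since $\Delta\rho_\eps$ is uniformly bounded, a subsequence converges in $\cC^1$ and weakly in $W^{2,2}$. The limit $\rho$ satisfies $R+\Delta\rho\ge0$ on $\{\rho>-\tau\}$ and $R+\Delta\rho\le0$ on $\{\rho<0\}$, which is \eqref{e:obst}.

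If $\max\rho<0$, then $\deg L\le0$. If in addition $\deg L=0$, then $R+\Delta\rho=0$, and we replace $\rho$ by $\rho-\max\rho$.

\emph{Expansion.} At interior points of $\{\rho=0\}$ in $M(0)$ the expansions hold, by Lemma \ref{l:valid}(b) and Proposition \ref{p:adm}.

\emph{Decay.} For a smooth metric on $L^k$ with curvature function $R'$, the Bochner-Kodaira identity gives $\Vert\db v\Vert^2\ge-\int R'|v|^2$. By approximation this remains true for weights in $W^{2,2}\subset\cC^0$. We claim that for every $\delta_0>0$
\begin{equation}\label{e:carl}
\Vert e^{-k\rho}v\Vert\le C\Vert e^{-k\rho}\db v\Vert\qquad\text{if }\supp v\subset\{\rho\le-\delta_0\}.
\end{equation}
If $\max\rho=0$, choose a smooth $\sigma$ with $\Delta\sigma\ge1$ on the proper compact subset $\{\rho\le-\delta_0\}$, and use the metric $h^ke^{-2k\rho+2\sigma}$. Otherwise $\deg L<0$. In that case choose $\sigma$ with $R+\Delta\sigma$ a negative constant, and use $h^ke^{-2(k-1)\rho-2\sigma}$. In both cases the curvature on $\supp v$ is at most a fixed negative constant, which proves \eqref{e:carl}.

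Let $\chi$ be a cutoff supported in $\{\rho\le-\delta_0\}$ and equal to $1$ on $\{\rho\le-2\delta_0\}$. For $u\in\cE^0_{\lambda_k}$ with $\norm u\le1$, estimate \eqref{e:carl} gives
\[
\Vert e^{-k\rho}\chi u\Vert\le C\big(e^{k\tau}\Vert\db u\Vert+e^{2k\delta_0}\big)\le C'e^{2k\delta_0}.
\]
So the $L^2$ norm of $u$ on $\{\rho<-3\delta_0\}$ is $O(e^{-k\delta_0})$. The same applies to each $\Box^ju$. By \eqref{e:ell}, $P_{\lambda_k}(x,x)=\sup_u|u(x)|^2$ is exponentially small on compact subsets of $\{\rho<0\}$. Hence the expansions fail at every point of $M(0)$ in the closure of $\{\rho<0\}$.

\emph{Counting.} Near $M(0)\cap\{\rho=0\}$ the function $w=-\rho\ge0$ solves the classical obstacle problem $\Delta w=R\,1_{\{w>0\}}$ with $R>0$. Its free boundary has measure zero \cite[Chapter 2]{Fr}. Thus $k^{-1}P_{\lambda_k}(x,x)$ converges to $(2\pi)^{-1}R\,1_{\{\rho=0\}}$ almost everywhere on $M(0)$.

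This function is dominated by $k^{-1}P_1(x,x)$. By the proof of Corollary \ref{c:weyl}, the latter converges in $L^1(M)$ to $(2\pi)^{-1}R\,1_{M(0)}$. So we may integrate. Since $R\ge0$ almost everywhere on $\{\rho=0\}$, we obtain \eqref{e:count}.
\end{proof}

By Lemma \ref{l:valid}(b), on a Riemann surface the expansions hold at $x\in M(0)$ at energy $e^{-2k\tau}$ as soon as some $\rho\in\cC^1(M,[-\tau,0])$ vanishes near $x$ and is $h$-psh on $\{\rho>-\tau\}$. We finish by showing that this criterion is false in dimension two. As in \cite{SV}, we separate variables on a torus.

\begin{exa}\label{x:two}
Let $M=(\C/10(\Z+\sqrt{-1}\Z))^2$ with the metric $\Theta_0$, let $L$ be trivial, and write $z=t+\sqrt{-1}\,y$. Let $G\subset\R^2$ be the annulus $1<|t|<2$ slit along the positive horizontal axis. Put $\Phi=A|t|^2+\arg t$, with $0<\arg t<2\pi$ and with $A$ so large that $\Phi$ has positive definite Hessian on $G$.

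The function $\Phi$ jumps by $2\pi$ across the slit. So we can choose $t^0,t^1\in G$, close to each other on opposite sides of the slit, such that
\[
F=\Phi-p\cdot t,\qquad p=d\Phi(t^0),
\]
satisfies $F(t^1)<F(t^0)-2$. Let $G'\Subset G$ be a smooth connected domain containing both points. Let $G_0,G_1\subset G'$ be discs around them with $\sup_{G_1}F\le\inf_{G_0}F-1$.

Take $\tau\ge1+\osc_{G'}F$ and a cutoff $\chi(t)$ supported in $G$ and equal to $1$ on $G'$. Put $\rho=\tau(\chi-1)$, and let the weight $\phi(t)$ be any smooth periodic function equal to $\Phi-\rho$ on $\supp\chi$. Then $\rho$ is $h$-psh on $\{\rho>-\tau\}$ and vanishes near the point $x=t^0\in M(0)$. We claim that the expansions nevertheless fail at $x$ for $\lambda_k=e^{-2k\tau}$.

Choose $p_k=p+O(1/k)$ with $kp_k\in\frac{2\pi}{10}\Z^2$. The spectral projections commute with translations in $y$, so they preserve the Fourier mode $e^{\sqrt{-1}kp_k\cdot y}$. Over $G'$ write a function in this mode as $u=v(t)e^{kp_k\cdot z}$. Then $|u|_{h^k}\asymp|v|e^{-kF}$ and $|\db u|_{h^k}\asymp|dv|e^{-kF}$, uniformly in $k$. The Poincar\'e inequality $\norm v_{L^2(G_0)}\le C(\norm v_{L^2(G_1)}+\norm{dv}_{L^2(G')})$ gives
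\begin{equation}\label{e:poin}
\norm u_{L^2(t\in G_0)}\le C\big(e^{-k}\norm u+e^{k(\tau-1)}\Vert\db u\Vert\big)\le2Ce^{-k}\norm u
\end{equation}
for every $u\in\cE^0_{\lambda_k}$ in this mode.

Suppose that $(\lambda_k)$ is admissible at $x$. By translation invariance, it is admissible along the whole torus $\{t=t^0\}$. Put $u_k=v(t)e^{kp_k\cdot z}$, where $v$ is a cutoff with sufficiently small support in $G_0$, equal to $1$ near $t^0$. Since $F$ has a strict local minimum at $t^0$, we have $\Vert\db u_k\Vert=o(\norm{u_k})$. Therefore
\[
P_{\lambda_k}u_k=P_1u_k+o(\norm{u_k})=u_k+o(\norm{u_k}).
\]
This contradicts \eqref{e:poin}, and the claim follows from Proposition \ref{p:adm}.
\end{exa}

\end{document}
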